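# Splines on Cayley graphs of the symmetric group beyond degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lesnevich computed the degree-one part of the two dot action representations attached to a connected graph. We compute the degree-two part for every connected graph and the degree-$k$ part for every $k$-connected graph, and we decide $h$-positivity in both cases. We also prove that the spline module is free if and only if the graph is a unit interval graph.

## 1. Introduction

Let $\Gamma$ be a connected simple graph on $[n]$, with $n\ge4$. Its ring of splines is
$$\mathcal M_\Gamma=\{\rho:\mathfrak S_n\to\mathbb C[t_1,\dots,t_n]\ \mid\ \rho(w)\equiv\rho(w\,(i\,j)) \bmod t_{w(i)}-t_{w(j)}\text{ for all } ij\in E(\Gamma)\}.$$
It carries the dot action $(v\cdot\rho)(w)=v\rho(v^{-1}w)$. It contains the constant splines $t_i$ and the splines $x_i:w\mapsto t_{w(i)}$. Let $L_d$ and $R_d$ be the Frobenius characteristics of the degree-$d$ parts of $\mathcal M_\Gamma/(t_1,\dots,t_n)$ and $\mathcal M_\Gamma/(x_1,\dots,x_n)$.

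### Previous results

For unit interval (Hessenberg) graphs, $\mathcal M_\Gamma$ is the equivariant cohomology of a regular semisimple Hessenberg variety and is free over $\mathbb C[t]$ [Ty]. In that case all $L_d$ are given by the chromatic quasisymmetric function [SW, BC, GP]. Ayzenberg, Masuda and Sato [AMS] gave generators and relations in degree $k$ for $k$-connected Hessenberg graphs.

For general graphs, the best results I know are those of Lesnevich [Le]:

- His Theorem D computes $L_1$ and $R_1$, and $L_1$ is $h$-positive.
- His Theorem C shows that $\Gamma$ is $k$-connected if and only if $\mathcal M_\Gamma$ and $\mathcal M_{K_n}$ agree in degrees below $k$.
- For the claw, $\mathcal M_\Gamma$ is not free and $L_2$ is not $h$-positive. He observes that $h$-positivity seems to hold whenever $\mathcal M_\Gamma$ is free.

By Section 2, the trivial and $(n-1,1)$-isotypic parts of $\mathcal M_\Gamma$ are governed by the logarithmic derivations of the graphic arrangement. Mühlherr [Mü] and Abe and Murai [AM] described these in all degrees.

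### New results

Write $h_{a,b}=h_ah_b$ and $h_{a,b,c}=h_ah_bh_c$. For $0<a<n$, put
$$g_a=h_{a,n-a}-h_{n-1,1}=\sum_{j=2}^{\min(a,n-a)}s_{n-j,j}.$$
A *cut* of a graph $G$ is an unordered partition $\{A,A^c\}$ of its vertices into nonempty sets, and $\delta A$ is the set of edges between them. It is a *$k$-cut* if $|\delta A|=k$, and a *bond* if both sides are connected. A $k$-connected graph has more than $k$ vertices by definition. With $c$ denoting the number of components, put
$$\sigma_k(G)=\sum_{T\subseteq V(G),\ |T|=k}\bigl(c(G-T)-1\bigr).$$
Let $I(n,k)$ be the number of permutations of $[n]$ with $k$ inversions.

**Theorem 1.** *Let $\Gamma$ be $k$-connected, $k\ge1$. Put $\varepsilon=1$ if $k=2$ and $\Gamma$ is a cycle, and $\varepsilon=0$ otherwise. Let*
$$N=\sigma_k(\Gamma)\,s_{n-1,1}+\sum_{k\text{-cuts }\{A,A^c\}}g_{|A|}-\varepsilon g_2 .$$
*Then $L_k=I(n,k)h_n+N$ and $R_k=R_k(K_n)+N$, where $R_k(K_n)$ is the character of the coinvariant algebra in degree $k$. Moreover, $L_k$ is $h$-positive.*

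The case $k=1$ is Lesnevich's Theorem D. In general, Theorem 1 computes the first degree left open by his Theorem C.

For degree two we need more notation. Each block of $\Gamma$ is either a bridge or 2-connected; call the latter blocks *large*. The *weight* $\mu_i$ of a vertex $i$ of a block $\beta$ is the size of its component in $\Gamma-E(\beta)$. The weight of a set of vertices is the sum of their weights. A bridge is *inner* if both of its ends have weight at least 2.

A *diamond* is $K_4$ minus an edge. It is *thin* if both vertices of degree 3 have weight 1. For a large block $\beta$, let $\mathcal C_\beta$ be the multiset with the following entries:

- For each 2-cut of $\beta$ with both sides of weight at least 2, the smaller of the two weights.
- If $\beta$ is not a cycle, one further entry. It is $1+\min(\mu_i,\mu_j)$ if $\beta$ is a thin diamond with degree-2 vertices $i,j$, and it is $2$ otherwise.

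Let $\nu$ be the number of blocks that are not inner bridges, and let $u=\sum_\beta(|V(\beta)|-2)$. For an inner bridge with sides $A,B$, put $a=|A|$ and $b=|B|$, and let $\nu_A,\nu_B$ count those $\nu$ blocks on each side. For two bridges $e,f$, let $\lambda(e,f)$ list the component sizes of $\Gamma-e-f$.

**Theorem 2.** *For every connected $\Gamma$,*
$$\begin{aligned}L_2={}&c_0h_n+c_1h_{n-1,1}-h_{n-2,2}+\binom{\nu-1}{2}h_{n-2,1,1}+\sum_{\beta\text{ large}}\ \sum_{a\in\mathcal C_\beta}h_{a,n-a}\\&+\sum_{\text{inner bridges}}\bigl[(u+2)h_{a,b}+(\nu_A-1)h_{a-1,b,1}+(\nu_B-1)h_{a,b-1,1}\bigr]+\sum_{\{e,f\}}h_{\lambda(e,f)},\end{aligned}$$
*where the last sum is over pairs of inner bridges, and*
$$c_0=\binom{u+2}2-\sum_{\beta\text{ large}}\bigl(1+\sigma_2(\beta)\bigr),\qquad c_1=(\nu-1)(u+1)+\sum_{\beta\text{ large}}\bigl(1+\sigma_2(\beta)-|\mathcal C_\beta|\bigr).$$
*Put $H_1=uh_n+\nu h_{n-1,1}+\sum_{\text{inner bridges}}h_{a,b}$, and let $*$ be the Kronecker product. Then*
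$$R_2=L_2+s_{n-1,1}*H_1-s_{n-2,1,1}-(n-1)H_1+\tbinom{n-1}2h_n .$$
*The function $L_2+h_{n-2,2}$ is always $h$-positive. The function $L_2$ is $h$-positive if and only if some bridge has a side with exactly two vertices or $2\in\mathcal C_\beta$ for some $\beta$.*

**Theorem 3.** *The following are equivalent: $\mathcal M_\Gamma$ is free over $\mathbb C[t]$; it is free over $\mathbb C[x]$; $\Gamma$ is a unit interval graph.*

So Lesnevich's observation that freeness seems to imply $h$-positivity is equivalent to the $e$-positivity conjecture of Shareshian and Wachs. A proof of that conjecture is announced in [O], which is not used here.

Ayzenberg and Sorokin [AS] proved a related topological statement: the manifold of isospectral $\Gamma$-shaped Hermitian matrices is equivariantly formal only for unit interval graphs. We use the same forbidden subgraphs as they do. They treat two of these by computer, while our proof is by hand.

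Here are some instances of Theorem 2.

| $\Gamma$ | $L_2$ | dimension |
|---|---|---|
| claw | $h_4+2h_{31}-h_{22}+h_{211}$ | 15 |
| path on 5 vertices | $h_5+h_{41}+3h_{32}+h_{221}$ | 66 |
| two triangles sharing a vertex | $4h_5+3h_{41}+h_{32}$ | 29 |
| diamond with a leaf at each degree-2 vertex | $4h_6+5h_{51}+h_{42}+h_{33}+h_{411}$ | 99 |

The last three dimensions agree with the Betti numbers of the corresponding Hessenberg varieties.

## 2. Vector-valued splines

Write $\nabla_{pq}=1-(p\,q)$. For an edge $e=ij$ write $\alpha_e=x_i-x_j$, with either sign. Let $V_\lambda$ be the irreducible module of shape $\lambda$.

A *weighted graph* is a connected simple graph $G$ together with a partition $[n]=\bigsqcup_{i\in V(G)}P_i$ into nonempty sets. Put $\mu_i=|P_i|$ and $P_A=\bigcup_{i\in A}P_i$. Contracting an edge merges the two parts. We regard $\Gamma$ as weighted by $P_i=\{i\}$. The definitions and lemmas below also make sense for other finite ground sets.

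Let $S_G$ be the polynomial ring generated by the differences $x_i-x_j$, for $i,j\in V(G)$. For an $\mathfrak S_n$-module $V$, let $D_G(V)=\bigoplus_dD^d_G(V)$ consist of the $F\in S_G\otimes V$ such that:

- $F$ is fixed by every $\mathfrak S(P_i)$;
- $\alpha_e$ divides $\nabla_{pq}F$ whenever $e=ij$ is an edge, $p\in P_i$ and $q\in P_j$.

Here permutations act on $V$ only. We view $F$ as a translation-invariant polynomial map $\mathbb C^{V(G)}\to V$. Put
$$H_d(G)=\sum_\lambda\dim D_G^d(V_\lambda)\,s_\lambda .$$

**Lemma 4.** *There is an isomorphism of graded $\mathbb C[x]$-modules*
$$\mathcal M_\Gamma\cong\mathbb C[x_1+\dots+x_n]\otimes\bigoplus_\lambda V_\lambda^*\otimes D_\Gamma(V_\lambda),$$
*under which the dot action is the action on the factors $V^*_\lambda$. With $H_d=H_d(\Gamma)$,*
$$L_2=H_2-s_{n-1,1}*H_1+s_{n-2,1,1},\qquad R_2=H_2-(n-1)H_1+\tbinom{n-1}2h_n.\tag{1}$$

*Proof.* Write $\rho(w)=F(w)(t_{w(1)},\dots,t_{w(n)})$ with $F(w)\in\mathbb C[x]$. The spline condition becomes $F(w)\equiv F(w(i\,j))$ modulo $x_i-x_j$. The dot action becomes left translation of the argument $w$. Now decompose the functions on $\mathfrak S_n$ as $\bigoplus V_\lambda^*\otimes V_\lambda$, and use $\mathbb C[x]=S_\Gamma[x_1+\dots+x_n]$.

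The submodule generated in degrees at most 1 is free, over $\mathbb C[t]$ and over $\mathbb C[x]$ [Le, Lemma 3.2]. To recall why, order $\mathfrak S_n$ by distance from the identity in the Cayley graph. If a linear spline vanishes before $w\neq1$, its value at $w$ is a multiple of one fixed edge label. So the linear splines vanishing at the identity have a triangular basis.

Hence there are no relations in degrees at most 2. Modulo $q^3$, the series $\sum L_dq^d$ is therefore the Kronecker product of $\sum H_dq^d$ with $\sum(-q)^i\operatorname{ch}\Lambda^iV_{(n-1,1)}$. Likewise $\sum R_dq^d\equiv(1-q)^{n-1}\sum H_dq^d$. ∎

We use the following model of $V_j:=V_{(n-j,j)}$. Let $W_j$ be the span of the Specht polynomials $\prod_{r=1}^j(z_{p_r}-z_{q_r})$ with $2j$ distinct indices, and put $V_j=W_j^*$. For $X\subseteq[n]$, let $\xi_X\in V_j$ be evaluation at the indicator vector $1_X$. Then $\xi_X\ne0$ exactly when $j\le\min(|X|,n-|X|)$. In an irreducible module with at least three rows we set $\xi_X=0$.

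**Lemma 5.**

(a) *In any irreducible module, $\xi_X$ spans the vectors fixed by $\mathfrak S(X)\times\mathfrak S(X^c)$.*

(b) *For $j\ge1$, the space $\nabla_{pq}V_j$ is the module $V_{j-1}$ for the ground set $[n]\setminus\{p,q\}$. Under this identification, $\nabla_{pq}\xi_X=\xi_{X\setminus p}$ when $p\in X$ and $q\notin X$. This vector is nonzero if $\xi_X$ is.*

(c) *If $j\ge1$, $X\subsetneq X'$ and $c\,\xi_X=c'\xi_{X'}$ in $V_j$, then both sides vanish.*

*Proof.* Part (a) is Young's rule. For (b), a check on Specht polynomials shows that $f\mapsto\nabla_{pq}f/(z_p-z_q)$ maps $W_j$ onto the space $W_{j-1}$ in the remaining variables; now dualize. In (c), a nonzero common value would be fixed by $\mathfrak S(X')$ and $\mathfrak S(X^c)$, and these generate $\mathfrak S_n$. ∎

For $A\subseteq V(G)$, abbreviate $\xi_{P_A}$ to $\xi_A$. Let $V$ be irreducible. By (a),
$$F(1_A)\in\mathbb C\,\xi_A\qquad\text{for every }F\in D_G(V)\text{ and every bond }\{A,A^c\}.\tag{2}$$
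We use two families of elements.

- For a bond, $f_A=\bigl(\prod_{e\in\delta A}\alpha_e\bigr)\xi_A$ lies in $D_G(V)$. It takes the value $\pm\xi_A$ at $1_A$ and vanishes at the indicator vectors of all other bonds. For bridges, these correspond to the linear coset splines of [AMS, Le].
- Let $\hat x=\sum_ix_i1_{P_i}$, and let $\tau(x)\in V_j$ be evaluation at $\hat x$. Then $\tau\in D^j_G(V_j)$ and $\tau(1_A)=\xi_A$.

The next formula is due to Abe and Murai [AM]. We include a short proof.

**Lemma 6.** *We have $D_G(V_0)=S_G$ and*
$$\dim D_G^d(V_0)+\dim D_G^d(V_1)=\sum_{\mathbf m}c(G-\operatorname{supp}\mathbf m),$$
*where $x^{\mathbf m}$ runs over the monomials of degree $d$ in the variables $x_i$, $i\in V(G)$.*

*Proof.* The first statement is clear. An element of $D_G(\mathbb C^n)$ has the form $\sum\theta_i1_{P_i}$, where $\theta_i\in S_G$ and $\theta_i\equiv\theta_j$ modulo $x_i-x_j$ for each edge $ij$. Each $\theta_i$ is determined by its restriction to $x_i=0$, which is an arbitrary polynomial in the other variables. The congruences say that the coefficient of $x^{\mathbf m}$ in this restriction is constant as $i$ ranges over a component of $G-\operatorname{supp}\mathbf m$. ∎

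## 3. Blocks and degree one

We have $S_G=\bigotimes_\beta S_\beta$, over the blocks of $G$. Each $\alpha_e$ is homogeneous for the resulting multigrading, so $D_G(V)$ is multigraded.

If $F$ has degree 0 in a block, its conditions along that block read $\nabla_{pq}F=0$. So **a multigraded component is unchanged when we contract the blocks in which it has degree 0.** Contracting all blocks but $\beta$ gives $\beta$ the weights defined in the introduction.

If $G$ is a single edge with weights $a,b$, then $H_d(G)=h_{a,b}$ for every $d\ge1$.

**Lemma 7.** *Let $G$ be a 2-connected weighted graph with $m$ vertices. Then $D^1_G(V_1)=\mathbb C\tau$, and $D_G^1(V)=0$ for irreducible $V\ne V_0,V_1$. Thus $H_1(G)=(m-2)h_n+h_{n-1,1}$.*

*Proof.* The statement about $V_1$ follows from Lemma 6. Let $V\neq V_0,V_1$ and $F\in D_G^1(V)$. The indicator vectors of the fundamental bonds of a spanning tree span $\mathbb C^{V(G)}$ modulo constants. So it suffices to show that $F(1_A)=0$ for each bond. By (2), we may assume that $V=V_j$ with $j\ge2$ and that both sides have weight at least $j$.

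If both sides have at least two vertices, then $\delta A$ contains two disjoint edges $e,e'$. Otherwise, by König's theorem, a single vertex would cover $\delta A$, and it would be a cut vertex. If one side is a single vertex, let $e,e'$ be any two edges at it.

In both cases we can choose four distinct points $p,q,p',q'$, with $p,q$ in the parts at the two ends of $e$ and $p',q'$ in those of $e'$. The linear map $\nabla_{pq}\nabla_{p'q'}F$ is divisible by $\alpha_e\alpha_{e'}$, so it is zero. But $\nabla_{pq}\nabla_{p'q'}\xi_A\ne0$ by Lemma 5(b). Hence $F(1_A)=0$. ∎

Summing over blocks shows that $H_1(\Gamma)$ is the function $H_1$ of Theorem 2. It also shows the following for every weighted $G$ and irreducible $V\ne V_0,V_1$:
$$D_G^1(V)\text{ is spanned by the }f_A\text{ with }|\delta A|=1.\tag{3}$$

## 4. Degree two in one block

**Proposition 8.** *For a 2-connected weighted graph $G$ with $m$ vertices,*
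$$H_2(G)=\tbinom m2h_n+\bigl(m+\sigma_2(G)\bigr)s_{n-1,1}+\sum_{a\in\mathcal C_G}g_a .$$

*Proof.* Lemma 6 gives the first two terms. Fix an irreducible $V\ne V_0,V_1$. Let $U_G$ be the span of the $f_A$ over the 2-cuts of $G$. Call $G$ *good* if
$$D_G^2(V)=\begin{cases}U_G+\mathbb C\tau&\text{when }V=V_2,\\U_G&\text{otherwise.}\end{cases}$$

**Step 1: contraction.** *If $e$ lies in no triangle, and $G/e$ is 2-connected and good, then $G$ is good.*

Restriction to $\alpha_e=0$ maps $D_G(V)$ to $D_{G/e}(V)$. The contraction creates no parallel edges, so each 2-cut of $G/e$ comes from a 2-cut of $G$. Hence the spanning elements for $G/e$ lift to those for $G$.

After subtracting lifts, we may assume that $F=\alpha_eF'$. Then $F'\in D^1_{G-e}(V)$. Each bridge of $G-e$ forms a 2-cut of $G$ with $e$, so (3) gives $F\in U_G$.

For a triangle, $F$ is determined by its values at the three bonds, so $D^2_G(V)=U_G$ by (2). The argument just given then shows that $D_G^2(V)=U_G$ for every cycle.

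**Step 2: deletion.** *If $G'=G-il$ is 2-connected, good, and not a cycle, then $G$ is good.*

Since $D_G(V)\subseteq D_{G'}(V)$, we may assume $V=V_j$ with $j\geq2$. Let $F\in D_G^2(V)$. Subtracting an element of $U_G$, and a multiple of $\tau$ if $j=2$, we get $F=\sum c_Af_A$. Here the sum is over the 2-cuts of $G'$ with $i\in A$ and $l\notin A$. We show that $F=0$.

Choose a cycle $Z$ of $G'$ through $i$ and $l$. It consists of two paths from $i$ to $l$, each with at least two edges. Orient the forms $\alpha_e$ along these paths. Each cut in the sum consists of an edge $e$ of the first path and an edge $f$ of the second.

Fix $p\in P_i$ and $q\in P_l$. Put $X(e,f)=c_A\nabla_{pq}\xi_A$ if $\{e,f\}=\delta A$, and $X(e,f)=0$ if there is no such cut. Then $\sum\alpha_e\alpha_fX(e,f)$ vanishes on $x_i=x_l$. On that hyperplane, the only linear relations among these forms say that their sum along each path is zero. Therefore
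$$X(e,f)-X(e',f)-X(e,f')+X(e',f')=0\quad\text{for all }e,e',f,f'.\tag{4}$$
If two distinct cuts are comparable in the order along the two paths, their sides containing $i$ are strictly nested. So by Lemma 5(b,c), an equation $X(e,f)=\pm X(e',f')$ between distinct comparable pairs forces both values to vanish.

Since $G'\ne Z$, some path of $G'$ that uses no edge of $Z$ joins distinct vertices $v,v'$ of $Z$. Thus $X(e,f)=0$ whenever $Z-e-f$ separates $v$ from $v'$. There are two cases.

- Suppose $v,v'$ lie on the same path, say the first. Take $e'$ between them. Then (4) gives $X(e,f)=X(e,f')$ for all $e,f,f'$, so $X=0$.
- Suppose $v,v'$ are interior to different paths. Then $X(e,f)=0$ unless both edges come before these vertices or both come after. For a pair $(e,f)$ before and a pair $(e',f')$ after, (4) gives $X(e,f)=-X(e',f')$. Again $X=0$.

Lemma 5(b) now gives $F=0$.

**Step 3: diamonds.** Let the vertices be $1,2,3,4$, with missing edge $14$. The six bonds have sides $1,2,3,4,12,13$, and the 2-cuts are $1$ and $4$. Every translation-invariant quadratic form satisfies
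$$F(1_{23})=F(1_1)+F(1_2)+F(1_3)+F(1_4)-F(1_{12})-F(1_{13}).$$
It follows that $F$ is determined by its values at the six bonds. By (2), the diamond is good if $V$ has at least three rows.

Let $V=V_j$, and write $F(1_A)=c_A\xi_A$ for the six bonds. For $p\in P_2$ and $q\in P_3$ we have $\nabla_{pq}F(1_{23})=0$. Hence
$$c_2\xi'_2-c_3\xi'_3-c_{12}\xi'_{12}+c_{13}\xi'_{13}=0\quad\text{in }V_{j-1},\tag{5}$$
where a prime means that $p,q$ have been removed from the ground set.

- *Case $j=2$.* Here (5) is a relation among indicator vectors modulo constants. Comparing coordinates gives $c_{13}=c_{12}$, and $c_i=c_{12}$ for each $i\in\{2,3\}$ with $\mu_i\ge2$. If $\mu_i=1$ then $\xi_i=0$. So $F-c_{12}\tau\in U_G$, and $G$ is good.

- *Case $j\ge3$, $G$ not thin.* Say $\mu_2\ge2$. Apply $\nabla_{p'r}$ to (5), with $p'\in P_2\setminus p$ and $r\in P_4$. This gives $c_2\xi''_2=c_{12}\xi''_{12}$ in $V_{j-2}$. By Lemma 5, $F(1_2)=F(1_{12})=0$. Exchanging $1$ and $4$ gives $F(1_{13})=F(1_{24})=0$, and then (5) gives $F(1_3)=0$. So $G$ is good.

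- *Case $j\ge3$, $G$ thin.* Now $\xi_2=\xi_3=0$ and $\xi'_{12}=\xi'_{13}$. By (5), $D^2_G(V)/U_G$ has dimension at most 1, and it is zero unless $j\le1+\min(\mu_1,\mu_4)$. In that range, the element
$$(x_1-x_3)(x_2-x_4)\,\xi_{12}+(x_1-x_2)(x_3-x_4)\,\xi_{13}$$
satisfies all five edge conditions, because $(p\,q)$ exchanges $\xi_{12}$ and $\xi_{13}$. It is nonzero at $1_{12}$, so the quotient has dimension exactly 1.

**Step 4: all other graphs are good.** Use induction on the number of edges. Cycles and diamonds have been treated.

Let $G=K_4$. If some weight exceeds 1, delete an edge avoiding that vertex to get a diamond that is not thin. If all weights are 1, then $j\geq3$ does not occur. In both cases Step 2 applies.

Let $m\ge5$ and $|E(G)|=m+1$. Then $G$ is a theta graph, that is, three internally disjoint paths with common ends. An end edge of a longest path lies in no triangle. Contracting it gives a theta graph with a degree-3 vertex of weight at least 2, so Step 1 applies.

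Let $m\ge5$ and $|E(G)|\ge m+2$. If some $G-e$ is 2-connected, Step 2 applies. Otherwise $G$ has no triangle, since an ear on a triangle makes one of its edges a chord of a cycle, and deleting a chord preserves 2-connectivity. By Tutte's theorem [Tu], for each edge $e$ one of $G-e$ and $G/e$ is 2-connected. So $G/e$ is 2-connected. It has too many edges to be a diamond, and Step 1 applies.

**Step 5: counting.** The nonzero $f_A$ are linearly independent, by evaluation at bonds.

Suppose $G$ is not a cycle. Then it contains a theta subgraph. Split this subgraph into two sets, one of which consists of a branch vertex and the interior of a longest path. Both sets are connected and have at least two vertices. Extend them to a bond of $G$. This bond has at least three edges, so all of $U_G$ vanishes there, while for $V=V_2$ the element $\tau$ does not. Hence $\tau\notin U_G$.

Adding up the multiplicities gives $\sum_{a\in\mathcal C_G}g_a$. ∎

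## 5. Pairs of blocks and the formulas of Theorem 2

For distinct blocks $\beta,\gamma$ of $\Gamma$, let $H_{\beta\gamma}$ be the contribution to $H_2(\Gamma)$ of degree 1 in each. Put $u_\beta=|V(\beta)|-2$.

**Proposition 9.**

(a) *Let $\beta$ be a bridge with sides of sizes $a,b$, and let $\gamma$ lie on the side of size $b$. If $\gamma$ is a bridge, then $H_{\beta\gamma}=h_{\lambda(\beta,\gamma)}$. If $\gamma$ is large, then $H_{\beta\gamma}=u_\gamma h_{a,b}+h_{a,b-1,1}$.*

(b) *If both blocks are large, then $H_{\beta\gamma}=u_\beta u_\gamma h_n+(u_\beta+u_\gamma)h_{n-1,1}+h_{n-2,1,1}$.*

*Proof.* Contract all other blocks, so that $\beta$ and $\gamma$ share a vertex $v$.

(a) The elements in question are $\alpha_\beta F'$ with $F'\in D^1_\gamma(V^{\mathfrak S_a})$, where $\gamma$ now has a ground set of size $b$. By Frobenius reciprocity, $H_{\beta\gamma}$ is $h_a$ times the degree-one character of this weighted graph. Section 3 gives that character.

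(b) Set $x_v=0$, and write $y$ and $z$ for the remaining variables of $\beta$ and $\gamma$. Then $F(y,z)$ is bilinear. Put $P'=P_{V(\beta)}$ and $P''=P_{V(\gamma)}$. These sets cover $[n]$ and meet in $P_v\neq\emptyset$.

The multiplicity of $V_0$ is $(u_\beta+1)(u_\gamma+1)$. For $V_1$, use the notation of Lemma 6 and normalize $\theta_v=0$. By Lemma 7, $\theta_i=y_i\ell(z)$ on $\beta$ and $\theta_j=z_j\ell'(y)$ on $\gamma$, with arbitrary linear forms $\ell,\ell'$. So the multiplicity of $V_1$ is $u_\beta+u_\gamma+2$. It remains to show that the other constituents are exactly $s_{n-2,2}+s_{n-2,1,1}$.

Choose $p,p'$ in the parts at distinct vertices $i,i'$ of $\beta-v$. Choose $q,q'$ likewise at vertices $j,j'$ of $\gamma-v$. Apply Lemma 7 to the group $\mathfrak S(P')$. Every $K\in D^1_\beta(V)$ is an $\mathfrak S(P')$-fixed map plus the image of $\tau$ under a homomorphism from the standard representation. This gives two facts, and their analogues for $\gamma$:

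1. $\nabla_{pp'}K=(y_i-y_{i'})w$, where $w$ is fixed by $\mathfrak S(P'\setminus\{p,p'\})$ and $((p\,r)+(p'\,r))w=w$ for all $r\in P'\setminus\{p,p'\}$.
2. If $\nabla_{pp'}K=0$, then $K$ is fixed by $\mathfrak S(P')$.

Let $V=V_\lambda\ne V_0,V_1$. Note that $(q\,q')$ commutes with $\mathfrak S(P')$ and $(p\,p')$ commutes with $\mathfrak S(P'')$. By fact 1,
$$\nabla_{pp'}\nabla_{qq'}F=(y_i-y_{i'})(z_j-z_{j'})\,w .$$
Here $w$ is fixed by $\mathfrak S(Y)$, where $Y=[n]\setminus\{p,p',q,q'\}$. Moreover,
$$((p\,r)+(p'\,r))w=((q\,r)+(q'\,r))w=w\qquad(r\in Y).\tag{6}$$

*The map $F\mapsto w$ is injective.* Suppose $w=0$. By fact 2 for $\gamma$ and fact 1 for $\beta$, the values of $\nabla_{pp'}F$ are fixed by $\mathfrak S([n]\setminus\{p,p'\})$. They are also fixed by $(p\,r)+(p'\,r)$ for one, and hence every, $r\ne p,p'$. So the sum of all transpositions acts on them by $\binom{n-2}2+n-3$. Pieri's rule allows only $\lambda=(n-1,1)$ or $(n-2,1,1)$, and this eigenvalue excludes the second. As $V\ne V_1$, we get $\nabla_{pp'}F=0$. So $F$ is fixed by $\mathfrak S(P')$, and symmetrically by $\mathfrak S(P'')$. Therefore $F=0$.

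*The possible vectors $w$.* Restrict $V$ to $\mathfrak S_4\times\mathfrak S(Y)$. The vector $w$ lies in the sum of the components $V_\pi\boxtimes\mathrm{triv}$ for which $\lambda/\pi$ is a horizontal strip and $\pi\in\{(2,2),(2,1,1),(1^4)\}$. Each such component occurs once. Each contains exactly one line on which $(p\,p')$ and $(q\,q')$ both act by $-1$.

The sum of all transpositions acts on an irreducible module by the sum of the contents of its boxes. So the sum of the transpositions joining $Y$ to the four points acts on the component $\pi$ by
$$\operatorname{content}(\lambda/\pi)-\tbinom{|Y|}2\ \le\ \pi_1|Y|.$$
Equality holds only if $\lambda/\pi$ lies in the first row. By (6), this sum acts on $w$ by $2|Y|$. Hence $w=0$ unless $\lambda$ is $(n-2,2)$ or $(n-2,1,1)$, and in those cases $w$ lies in a fixed line.

*Both shapes occur.* Take $F=\hat y\otimes\hat z$ with values in $\mathbb C^n\otimes\mathbb C^n$. Then $w=(1_p-1_{p'})\otimes(1_q-1_{q'})$. Its symmetric and antisymmetric parts are nonzero. They lie in the constituents $(n-2,2)$ and $(n-2,1,1)$, because $\nabla_{pp'}\nabla_{qq'}$ kills $V_0$ and $V_1$. ∎

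By (a), the formula in (b) remains valid when one or both blocks are bridges that are not inner. Now
$$H_2(\Gamma)=\sum_\beta H_2(\beta)+\sum_{\{\beta,\gamma\}}H_{\beta\gamma},$$
and every term has been computed. Substitute into (1), using
$$s_{n-1,1}=h_{n-1,1}-h_n,\qquad s_{n-1,1}*h_{a,b}=h_{a-1,b,1}+h_{a,b-1,1}-h_{a,b},$$
$$s_{n-2,1,1}=h_{n-2,1,1}-h_{n-2,2}-h_{n-1,1}+h_n .$$
The terms involving inner bridges give the second line of the formula for $L_2$. The other terms give $\sum_\beta\sum_{a\in\mathcal C_\beta}h_{a,n-a}-h_{n-2,2}$, together with these coefficients:

- for $h_{n-2,1,1}$: $\ \binom\nu2-\nu+1=\binom{\nu-1}2$;
- for $h_{n-1,1}$: $\ \nu+\sum_{\beta\text{ large}}(1+\sigma_2(\beta)-|\mathcal C_\beta|)+(\nu-1)u-1=c_1$;
- for $h_n$, writing $m_\beta=u_\beta+2$:
$$\sum_{\beta\text{ large}}\Bigl(\tfrac{m_\beta(m_\beta-3)}2-\sigma_2(\beta)\Bigr)+\sum_{\{\beta,\gamma\}}u_\beta u_\gamma+u+1=c_0.\tag{7}$$

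The formula for $R_2$ follows from (1). Positivity is proved in Section 7.

## 6. The formulas of Theorem 1

Let $\Gamma$ be $k$-connected. Every cut then has at least $k$ edges, and every $k$-cut is a bond. Call a cut *proper* if each side has at least two vertices.

**Lemma 10.** *The edges of a proper $k$-cut form a matching.*

*Proof.* Otherwise they are covered by a set $T$ of at most $k-1$ vertices. Since $\Gamma-T$ is connected, $T$ contains one side $A$. Then $2\le|A|\le k-1$. All degrees are at least $k$, so $|\delta A|\ge|A|(k+1-|A|)>k$, a contradiction. ∎

Let $F=\sum x^{\mathbf m}F_{\mathbf m}\in D^d_\Gamma(V)$. Setting the variables outside $\operatorname{supp}\mathbf m$ to zero shows that $F_{\mathbf m}$ is fixed by $\mathfrak S(C)$ for each component $C$ of $\Gamma-\operatorname{supp}\mathbf m$. For nonadjacent vertices $i,l$, put
$$\operatorname{res}F=(\nabla_{il}F)|_{x_i=x_l=0}.$$
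By translation invariance, $F\in D_{\Gamma+il}(V)$ if and only if $\operatorname{res}F=0$. Only monomials whose support separates $i$ from $l$ can occur in $\operatorname{res}F$. Thus $\operatorname{res}F=0$ for $d<k$. For $d=k$,
$$\operatorname{res}F=\sum_Tx_Tw_T,\qquad x_T=\prod_{v\in T}x_v,\qquad w_T=\nabla_{il}F_T,\tag{8}$$
where $T$ runs over the $k$-sets separating $i$ from $l$, and $F_T$ is the coefficient of $x_T$.

In particular, $\mathcal M_\Gamma$ and $\mathcal M_{K_n}$ agree below degree $k$, as in [Le]. So the ideals $(t)$ and $(x)$ of these two rings agree in degree $k$. We have $L_k(K_n)=I(n,k)h_n$ by [Ty]. It therefore suffices to prove that $H_k(\Gamma)-H_k(K_n)=N$.

For $k=1$ this follows from Section 3, since $\sigma_1$ is the number of blocks minus 1. For $k=2$ it follows from Proposition 8. For $k\geq3$, Lemma 6 gives the coefficients of $s_n$ and $s_{n-1,1}$, and the next result gives the rest.

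**Proposition 11.** *Let $k\ge3$, and let $V\ne V_0,V_1$ be irreducible. The nonzero $f_X$, one for each $k$-cut $\{X,X^c\}$, form a basis of $D^k_\Gamma(V)/D^k_{K_n}(V)$.*

*Proof.* For spanning, use induction on the number of nonedges. Fix a nonedge $il$, and put $Y=[n]\setminus\{i,l\}$. Every $k$-cut of $\Gamma+il$ is a $k$-cut of $\Gamma$ with the same edges. So it suffices to make $\operatorname{res}F$ vanish by subtracting a combination of the $f_X$.

**Shapes with at least three rows.** Let $V=V_\lambda$. Fix $T$ as in (8) and $r\in Y$. Choose $v\in T$, with $v=r$ if $r\in T$, and put $T'=T\setminus v$.

The coefficient of $x_{T'}$ in $F$ is the linear map $F'=\sum_{s\notin T'}x_sF_{T'\cup s}$. It satisfies the edge conditions of the connected graph $\Gamma-T'$, which contains $i,l,r$. Its domain is spanned by the indicator vectors of sides of bonds. At each of these vectors, the value of $F'$ is fixed by a transposition of two of $i,l,r$. So the antisymmetrizer $(1-(i\,r)-(l\,r))\nabla_{il}$ kills $F'$, and in particular it kills $F_T$.

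Thus $((i\,r)+(l\,r))w_T=w_T$ for all $r\in Y$. The sum of the transpositions outside $\mathfrak S(Y)$ therefore acts on $w_T$ by $n-3$. Its eigenvalues on $\nabla_{il}V_\lambda$ are content sums of two boxes in different rows of $\lambda$. These are at most $\lambda_1+\lambda_2-3<n-3$. Hence $w_T=0$.

**Two-row shapes: leading terms.** Let $V=V_j$ with $j\ge2$. By Menger's theorem, choose $k$ internally disjoint induced paths from $i$ to $l$. Each $T$ in (8) is a *transversal*: it consists of one interior vertex from each path. Totally order the transversals so that moving a vertex toward $l$ increases the transversal.

A $k$-cut with $i\in X$ and $l\notin X$ has exactly one edge on each path. From each such edge take the end nearer to $l$; if that end is $l$ itself, take the other end. This gives a transversal $T(X)$. If $f_X\neq0$, the leading term of $\operatorname{res}f_X$ is $\pm x_{T(X)}\,\xi_{X\setminus i}$.

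Let $x_Tw$ be the leading term of a nonzero $\operatorname{res}F$. We claim that $T=T(X)$ and $w\in\mathbb C\xi_{X\setminus i}$ for some such cut. Repeated subtraction then proves spanning.

Let $A$ and $B$ be the components of $\Gamma-T$ containing $i$ and $l$. For $v\in T$, let $v^-\in A$ be its predecessor on its path. Call two elements of $Y$ *equivalent* if they are equal or their transposition fixes $w$. There are at least two classes, because $w$ lies in the nontrivial irreducible $\mathfrak S(Y)$-module $V_{j-1}$. We have two facts.

(i) Each of $A\setminus i$ and $B\setminus l$ lies within one class. Indeed, $F_T$ is fixed by $\mathfrak S(A)\times\mathfrak S(B)$.

(ii) An edge $vv'$ inside $Y$ joins equivalent vertices, unless it is one of the edges $s^-s$ with $s\in T$.

To prove (ii), note that $\nabla_{vv'}\operatorname{res}F$ vanishes on $x_v=x_{v'}$. If $T$ contains both or neither of $v,v'$, this gives $\nabla_{vv'}w=0$. If $v\in T$ and $v'\notin T$, it gives $\nabla_{vv'}(w+w_{T^*})=0$, where $T^*=(T\setminus v)\cup v'$. The paths are induced and $v'\ne v^-$. So $T^*$ is either not a transversal or larger than $T$, and $w_{T^*}=0$.

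Suppose that a class $Z$ is disjoint from $A\cup B$. By (ii) and inducedness, all neighbours of a vertex $v\in Z\cap T$ lie in $Z\cup\{v^-,l\}$. If $Z\subseteq T$, then $\deg v\ge k$ gives $|Z|\ge k-1$. If $Z$ meets a third component of $\Gamma-T$, then by (ii) it contains that component and its neighbourhood, which is all of $T$. In both cases $|Z\cap T|\ge k-1$.

Since $k\ge3$, there is at most one such class $Z$. If there is one, then $B\setminus l$ has at most two neighbours, namely $l$ and one vertex of $T$. By 3-connectivity, $B=\{l\}$.

Whether or not $Z$ exists, it follows that there are exactly two classes, one containing $A\setminus i$ and the other containing $B\setminus l$. Let $X$ be the first class together with $i$. By (ii), and by inspecting the edges at $i$ and $l$,
$$\delta X\subseteq\{v^-v:v\in T\setminus X\}\cup\{vl:v\in T\cap X\}.$$
Since $|\delta X|\ge k$, equality holds. So $X$ gives a $k$-cut with $T(X)=T$. Lemma 5(a) gives $w\in\mathbb C\xi_{X\setminus i}$, which proves the claim.

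**Independence.** If $f_X\neq0$, the cut is proper, so its edges form a matching. Suppose that a nontrivial combination of the nonzero $f_X$ lies in $D_{K_n}(V)$. Choose nonadjacent $i,l$ on opposite sides of a cut that occurs in it. Cuts that do not separate $i,l$ have zero residue. So we get a contradiction once we know that $X\mapsto T(X)$ is injective on proper $k$-cuts separating $i,l$.

Suppose $T(X)=T(X')$ and $X'\setminus X\ne\emptyset$. A vertex $v$ of one of the paths can lie in $X'\setminus X$ only if $v^-v\in\delta X$ and $vl\in\delta X'$. As $\delta X'$ is a matching, there is at most one such vertex. Every edge leaving $X'\setminus X$ belongs to $\delta X\cup\delta X'$, so it lies on one of the paths. Hence at most two edges leave $X'\setminus X$, contradicting $k\ge3$. ∎

## 7. Positivity

**Lemma 12.** *Let $G$ be $k$-connected with $m$ vertices, and let $\eta_k$ be its number of proper $k$-cuts. Then*
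$$\eta_k\le\sigma_k(G)\le\binom mk\frac{m-k-1}{m-k+1}\qquad\text{and}\qquad\sigma_k(G)\le I(m,k).$$

*Proof.* The number $\sigma_1$ is one less than the number of blocks, so $\eta_1\le\sigma_1\le m-2$. The displayed upper bound follows by induction from $k\,\sigma_k(G)=\sum_v\sigma_{k-1}(G-v)$.

Let $k\ge2$, and let $\{A,B\}$ be a proper $k$-cut. Choose one end of each of its edges, not all on the same side. By Lemma 10 this gives $2^k-2$ separators $T$. Every component of $G-T$ is adjacent to all of $T$, while a vertex of $T\cap B$ has only one neighbour in $A$. So $A\setminus T$ is connected, and so is $B\setminus T$. The cut is therefore recovered from $T$ by distributing $T$ between the two components. Thus each $T$ arises from at most $2^k-2$ cuts, and $\eta_k\le\sigma_k$.

Since $\sigma_k<\binom mk$, it remains to show that $I(m,k)\ge\binom mk-1$. The number $I(m,k)$ counts the sequences $(a_1,\dots,a_m)$ with $0\le a_i<i$ and sum $k$. Given a $k$-set $T\ne[k]$, take $r\geq0$ maximal with $[r]\subseteq T$. Take the indicator vector of $T\setminus[r]$ and raise its first nonzero entry to $r+1$. This defines an injection into those sequences. ∎

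For Theorem 1, we have
$$L_k=(I(n,k)-\sigma_k)h_n+(\sigma_k-\eta_k+\varepsilon)h_{n-1,1}+\sum_{\text{proper }k\text{-cuts}}h_{|A|,n-|A|}-\varepsilon h_{n-2,2}.$$
A cycle has a 2-cut with $|A|=2$, so $L_k$ is $h$-positive by Lemma 12.

For Theorem 2, Lemma 12 and (7) give $c_0>0$. Let $\beta$ be a large block. The branch at each vertex of $\beta$ of weight at least 2 contains an end block of $\Gamma$, which is not an inner bridge. So there are at most $\nu-1$ such vertices, and Lemma 12 gives
$$|\mathcal C_\beta|\le\sigma_2(\beta)+(\nu-1)+1.$$
There are at most $u$ large blocks, so $c_1\ge\nu-1\ge0$.

The only negative term in the formula for $L_2$ is therefore $-h_{n-2,2}$. It is cancelled exactly under the stated condition. This completes the proofs of Theorems 1 and 2. ∎

## 8. Proof of Theorem 3

The graded ring $\mathcal M_\Gamma$ is finite over both $\mathbb C[t]$ and $\mathbb C[x]$. So freeness over either is equivalent to $\mathcal M_\Gamma$ being Cohen–Macaulay. Unit interval graphs are Hessenberg graphs after relabelling, so they give free modules [Ty].

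Conversely, suppose that $\mathcal M_\Gamma$ is free. By Lemma 4, $D_\Gamma(V)$ is free for every $V$.

This property passes to each connected induced subgraph $G$. Localize at the prime $\mathfrak p$ generated by the $\alpha_e$ with $e\in E(G)$. All other $\alpha_e$ become units, so
$$D_\Gamma(V)_{\mathfrak p}=D_G(V)\otimes_{S_G}(S_\Gamma)_{\mathfrak p},$$
where $V$ is restricted to $\mathfrak S(V(G))$. By faithful flatness, $D_G(V)$ is free at the homogeneous maximal ideal, and hence free. Every irreducible $\mathfrak S(V(G))$-module is a summand of such a restriction.

A graph is a unit interval graph if and only if it has no induced claw, net, tent, or cycle of length at least 4 [Ro, We]. The net is a triangle with a pendant edge at each vertex. The tent is a triangle with a further triangle glued along each edge. It suffices to find a non-free $D_G(V)$ for each of these graphs.

We use a local-to-global count of the kind used for multiarrangements in [ATW]. Let $V$ be a two-row irreducible module. Put $r=\dim\nabla_{12}V$ and $r'=\dim\nabla_{12}\nabla_{34}V$. Let $G$ have $m_2$ pairs of disjoint edges and $m_3$ triangles.

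**Claim.** *If $D_G(V)$ is free with generators of degrees $d_1,\dots,d_{\dim V}$, then*
$$\sum d_i=r\,|E(G)|,\qquad\sum\binom{d_i}2=r'm_2+r\,m_3.\tag{9}$$

Write $S=S_G$, and define $Q$ by the exact sequence
$$0\to D_G(V)\to S\otimes V\to\bigoplus_{e}(S/\alpha_e)\otimes\nabla_eV\to Q\to0 .$$
The module $Q$ vanishes at every prime containing at most one $\alpha_e$. Taking Hilbert series gives
$$\sum q^{d_i}=\dim V-r|E(G)|(1-q)+\ell\,(1-q)^2+O\bigl((1-q)^3\bigr).$$
Here $\ell$ is the sum of the lengths of $Q_{\mathfrak p}$ over the distinct primes $\mathfrak p=(\alpha_e,\alpha_f)$ with $e\neq f$.

The restriction of $V$ to $\mathfrak S_3$ consists of trivial modules and $r$ copies of the two-dimensional irreducible. There are three kinds of primes.

- If $e,f$ are disjoint, only their common $(-1)$-eigenspace contributes, and the length is $r'$.
- If $e,f$ meet but do not lie in a common triangle, then $V\to\nabla_eV\oplus\nabla_fV$ is onto, and the length is 0.
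- If $e,f$ lie in a common triangle, each two-dimensional summand contributes $S/\mathfrak p$, and the length is $r$.

Expanding $q^{d_i}$ in powers of $1-q$ proves the claim.

Now apply (9) as follows.

| $G$ | $V$ | $(\dim V,r,r')$ | (edges, $m_2,m_3$) | $\sum d_i$ | $\sum\binom{d_i}2$ | least possible $\sum\binom{d_i}2$ |
|---|---|---|---|---|---|---|
| $C_m$, $m\ge4$ | $V_{(m-1,1)}$ | $(m-1,1,0)$ | $(m,\frac{m(m-3)}2,0)$ | $m$ | 0 | 1 |
| claw | $V_{(2,2)}$ | $(2,1,1)$ | $(3,0,0)$ | 3 | 0 | 1 |
| net | $V_{(3,3)}$ | $(5,2,1)$ | $(6,6,1)$ | 12 | 8 | 9 |
| tent | $V_{(3,3)}$ | $(5,2,1)$ | $(9,15,4)$ | 18 | 23 | 24 |

The last column is the minimum over $\dim V$ integers with the given sum. By convexity, it is attained when they differ by at most 1. In every row it exceeds the value required by (9), so $D_G(V)$ is not free. ∎
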